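\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\de}{\delta}
\newcommand{\hd}{\hat{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainstep}{Theorem~\ref{metric}}

\begin{document}

\title[The Baum-Connes conjecture by averaging]
{The Baum-Connes conjecture for hyperbolic groups by a single average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one weighted average turns the word metric of a hyperbolic group
into a strongly bolic metric. Through Lafforgue's criterion, this gives a short
proof of the Baum-Connes conjecture for all subgroups of hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction.}

A discrete group $G$ is said to satisfy the Baum-Connes conjecture if the
assembly map $K_*^G(\underline{E}G)\to K_*(C^*_r(G))$ is bijective~\cite{BCH}.
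Such a group satisfies the Novikov conjecture and, when it is torsion free, the
Kadison-Kaplansky conjecture. Counterexamples among general groups have recently
been announced~\cite{O}. On the positive side, Higson and Kasparov~\cite{HK}
settled the case of groups with the Haagerup property, and Lafforgue~\cite{L1}
that of groups with property RD which act suitably on a strongly bolic space.
Lafforgue's criterion does not apply directly to a hyperbolic group, because the
word metric need not be strongly bolic. Mineyev and Yu~\cite{MY} constructed a
metric which is, and deduced the conjecture for hyperbolic groups and their
subgroups. Lafforgue obtained this conclusion independently.

Here we give a simpler proof of the theorem of Mineyev and Yu. As in~\cite{MY},
Lafforgue's criterion and property RD are quoted. Everything else is contained
in the following statement, which we prove directly from the definition of
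hyperbolicity.

\begin{mainstep}
Let $G$ be a hyperbolic group with word metric $d$, and let $\de\ge1$ be a
slimness constant for its Cayley graph. There is a metric $\hd$ on $G$ such that
\begin{itemize}
\item[(1)] left translations are isometries of $\hd$;
\item[(2)] $d\le\hd\le d+8\de$, so in particular $\hd$ and $d$ are
quasiisometric;
\item[(3)] $\hd$ is weakly geodesic and strongly bolic.
\end{itemize}
\end{mainstep}

The difficult requirement is that the double difference
$$\hd(a,b)-\hd(a',b)-\hd(a,b')+\hd(a',b')$$
tend to $0$ when $a$ and $b$ move apart while $d(a,a')$ and $d(b,b')$ stay
bounded. For a fixed vertex $z$, the function $(a,b)\mapsto d(a,z)+d(z,b)$ has
double difference exactly $0$, and it is close to $d(a,b)$ whenever $z$ is close
to a geodesic $[a,b]$. We average this function over $z$. The weight of $z$ is
the distance by which $a$ and $b$ have to be moved before a geodesic between
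them can avoid a fixed ball around $z$. If $d(a,b)=n$, the total weight has
order $n^2$, while moving $a$ or $b$ by one step changes the weights by $O(n)$
in all. So the four averages in the double difference are taken with almost the
same probabilities, and they almost cancel.

Section~2 contains the two facts on slim triangles that we need. The weights are
introduced in section~3 and the metric in section~4. Section~5 derives the
Baum-Connes conjecture.

Several constructions of strongly bolic metrics precede this one. The metric
of~\cite{MY} is defined recursively from the chains of Mineyev~\cite{M} and is
analysed by a series of inductions. Ha\"{\i}ssinsky and Mathieu~\cite{HM} use the
Green metric of a random walk. Their short argument rests on Ancona's
identification of the Martin boundary~\cite{An}; see also Nica and
\v{S}pakula~\cite{NS}. Lajoinie-Dodel~\cite[section~4]{LD} builds a metric out of
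the visual pseudo-metrics of~\cite{CDHL}, and uses their two-sided exponential
estimates. The proof below needs no induction, potential theory, visual metric
or exponential estimate. Moreover, by~(2), the triangle inequality, weak
geodesicity and the convexity half of bolicity pass directly from $d$ to $\hd$.
Our bound on the double difference has order $1/n$, whereas that of~\cite{MY} is
exponentially small; the rate is irrelevant to strong bolicity.

The closest work in spirit is Lafforgue's proof of the conjecture with
coefficients~\cite{L2}. It contains a more elaborate averaged distance which
also differs from the word metric by a bounded amount, and the idea of smoothing
$d$ within a bounded error should be credited to him. Almost invariant
probability measures spread along geodesics are familiar from proofs of boundary
amenability \cite{Ad}, \cite[section~5.3]{BO}. Taking distances to complements
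as weights is the usual way to make a partition of unity, as in~\cite{HR}. Our
contribution is the particular average~(\ref{def-s}) and the resulting proof.

\section{Hyperbolic groups and slim triangles.}

This section fixes notation and isolates the two uses of hyperbolicity.

Let $\Gamma$ be the Cayley graph of a group $G$ for a finite generating set, and
let $d$ be its path metric, edges having length $1$. We regard $G$ as the vertex
set of $\Gamma$. A {\sf geodesic} is an edge path of minimal length between two
vertices; length $0$ is allowed. We write $[a,b]$ for any geodesic from $a$
to~$b$.

The group $G$ is {\sf hyperbolic} if, for some $\de\ge1$, all geodesic triangles
are {\sf $\de$-slim}: every point of a side is at distance at most $\de$ from
the union of the other two sides. This is equivalent to the definition by fine
triangles used in~\cite{MY}; see \cite[III.H.1.17]{BH}. We fix such $G$ and
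$\de$, and denote by $\omega$ the number of vertices at distance at most $2\de$
from a given vertex.

\begin{lemma}\label{slim}
Let $z$ be a vertex on a geodesic $[a,b]$.
\begin{itemize}
\item[(1)] If a geodesic $[u,v]$ satisfies $d(z,[u,v])>2\de$, then
$(u,v)\ne(a,b)$ and
$$\min\{d(a,z),d(b,z)\}\le d(a,u)+d(b,v)+2\de.$$
\item[(2)] For each $c\in G$ there is $x\in\{a,b\}$ with
$d(z,c)\le d(x,c)-d(x,z)+2\de$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Two geodesics with the same endpoints form a degenerate triangle, so each is
within $\de$ of the other. Hence $(u,v)\neq(a,b)$. Cutting the quadrilateral
$a,u,v,b$ along a diagonal shows that $z$ is within $2\de$ of
$[a,u]\cup[u,v]\cup[v,b]$. The side $[u,v]$ is excluded by hypothesis, so
$d(a,z)\le d(a,u)+2\de$ or $d(b,z)\le d(b,v)+2\de$.

(2) There are $x\in\{a,b\}$ and $p\in[x,c]$ with $d(z,p)\le\de$. Then
$d(z,c)\le\de+d(x,c)-d(x,p)\le d(x,c)-d(x,z)+2\de$.
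\end{proof}

\section{Construction and properties of the weights $w_z(a,b)$.}

In this section we attach to each pair $a,b\in G$ a probability measure which
lives near $[a,b]$ and varies slowly with the pair. Until Theorem~\ref{metric}
we assume that $G$ is infinite.

\begin{definition}
For $a,b,z\in G$, let
$$w_z(a,b):=\min\big\{d(a,u)+d(b,v)\ \big|\ [u,v]\mbox{ is a geodesic with }
d(z,[u,v])>2\de\big\},$$
and let $W(a,b):=\sum_{z\in G}w_z(a,b)$.
\end{definition}

The minimum exists, since $[u,v]$ may be a single vertex far from $z$. Clearly
$w_z(a,b)=w_z(b,a)=w_{gz}(ga,gb)$ for all $g\in G$.

\begin{proposition}\label{weights}
Let $a,b\in G$ and $n:=d(a,b)$.
\begin{itemize}
\item[(1)] $|w_z(a,b)-w_z(x,y)|\le d(a,x)+d(b,y)$ for all $x,y,z\in G$.
\item[(2)] At most $\omega(n+1)$ vertices $z$ have $w_z(a,b)\ne0$, and each of
them satisfies
$$n\le d(a,z)+d(z,b)\le n+4\de.$$
\item[(3)] $W(a,b)\ge (n+1)^2/(16\de)$.
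\end{itemize}
\end{proposition}

\begin{proof}
(1) The function $w_z$ is the distance to a subset of $G\times G$ in the sum
metric.

(2) Fix a geodesic $[a,b]$. If $d(z,[a,b])>2\de$, the choice $[u,v]=[a,b]$ gives
$w_z(a,b)=0$. So a vertex of non-zero weight is within $2\de$ of one of the
$n+1$ vertices of $[a,b]$. Both claims follow.

(3) Let $z$ be the vertex of $[a,b]$ at distance $k$ from $a$. By
Lemma~\ref{slim}(1), $w_z(a,b)\ge1$ and
$$\min\{k,n-k\}+1\le w_z(a,b)+2\de+1\le4\de\,w_z(a,b).$$
The sum of the left side over $0\le k\le n$ is
$\lfloor n^2/4\rfloor+n+1\ge(n+1)^2/4$.
\end{proof}

Thus $\mu_{a,b}(z):=w_z(a,b)/W(a,b)$ is a finitely supported probability measure
on~$G$. Put $C:=96\,\de\,\omega$, and write $|\cdot|_1$ for the $\ell^1$-norm.

\begin{proposition}\label{measures}
If $d(a,x)+d(b,y)\le R<n:=d(a,b)$, then
$$|\mu_{a,b}-\mu_{x,y}|_1\le CR/n.$$
\end{proposition}

\begin{proof}
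Let $p(z):=w_z(a,b)$ and $q(z):=w_z(x,y)$. Since $d(x,y)\le2n$,
Proposition~\ref{weights}(2) shows that $p-q$ is supported on at most
$3\omega(n+1)$ vertices. At each of them $|p-q|\le R$, by
Proposition~\ref{weights}(1). Now Proposition~\ref{weights}(3) gives
\[
\left|\frac{p}{|p|_1}-\frac{q}{|q|_1}\right|_1
\le\frac{|p-q|_1+\big||q|_1-|p|_1\big|}{|p|_1}
\le\frac{2\cdot3\omega(n+1)R}{(n+1)^2/(16\de)}\le\frac{CR}{n}.\qedhere
\]
\end{proof}

\section{Construction and properties of the metric $\hd$.}

We now average against the measures $\mu_{a,b}$ and check that the result has
the properties listed in the introduction. For $a,b\in G$, set
\begin{equation}\label{def-s}
s(a,b):=\sum_{z\in G}\mu_{a,b}(z)\,\big[d(a,z)+d(z,b)\big].
\end{equation}
Let $\hd(a,b):=s(a,b)+4\de$ for $a\ne b$, and $\hd(a,a):=0$.

\begin{proposition}\label{is-metric}
$\hd$ is a left-invariant metric on $G$, and
\begin{equation}\label{close}
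d\le\hd\le d+8\de.
\end{equation}
\end{proposition}

\begin{proof}
Symmetry and invariance come from the same properties of the weights. By
Proposition~\ref{weights}(2), $d+4\de\le\hd\le d+8\de$ off the diagonal. This
gives~(\ref{close}). It also gives, for distinct $a,b,c$,
$$\hd(a,b)\le d(a,c)+d(c,b)+8\de\le\hd(a,c)+\hd(c,b).$$
The triangle inequality is trivial when two of the points coincide.
\end{proof}

\begin{proposition}\label{double}
If $d(a,a')+d(b,b')\le R<n:=d(a,b)$, then
$$\big|\hd(a,b)-\hd(a',b)-\hd(a,b')+\hd(a',b')\big|\le\frac{3CR\,(R+4\de)}{n}.$$
\end{proposition}

\begin{proof}
Let $x\in\{a,a'\}$ and $y\in\{b,b'\}$. Then $d(x,y)\ge n-R>0$, so the four
constants $4\de$ cancel and we may replace $\hd$ by $s$. Put
$$s_0(x,y):=\sum_{z}\mu_{a,b}(z)\,\big[d(x,z)+d(z,y)\big],$$
with the same measure $\mu_{a,b}$ for all four pairs. This is a function of $x$
plus a function of $y$, so its double difference is $0$. As $\mu_{x,y}$ and
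$\mu_{a,b}$ both have mass~$1$,
$$s(x,y)-s_0(x,y)=\sum_z\big(\mu_{x,y}(z)-\mu_{a,b}(z)\big)\,
\big[d(x,z)+d(z,y)-n\big].$$
On the support of either measure, the square bracket has absolute value at most
$R+4\de$. This follows from Proposition~\ref{weights}(2): for $\mu_{x,y}$
because $|d(x,y)-n|\le R$, and for $\mu_{a,b}$ because $d(x,z)+d(z,y)$ is within
$R$ of $d(a,z)+d(z,b)$. Proposition~\ref{measures} therefore gives
$$|s(x,y)-s_0(x,y)|\le CR\,(R+4\de)/n.$$
Since $s(a,b)=s_0(a,b)$, adding this bound over the other three pairs finishes
the proof.
\end{proof}

A metric $\rho$ on a set $X$ is {\sf weakly geodesic} if there is $\de_1\ge0$
such that, whenever $a,b\in X$ and $0\le t\le\rho(a,b)$, some $z\in X$ satisfies
$\rho(a,z)\le t+\de_1$ and $\rho(z,b)\le\rho(a,b)-t+\de_1$.

\begin{proposition}\label{geodesic}
$\hd$ is weakly geodesic, with $\de_1=9\de$.
\end{proposition}

\begin{proof}
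If $t\ge d(a,b)$, take $z:=b$. Otherwise take the vertex $z\in[a,b]$ with
$d(a,z)=\lfloor t\rfloor$, for which $d(z,b)\le d(a,b)-t+1$. In both cases the
two inequalities follow from~(\ref{close}).
\end{proof}

The next notion is Lafforgue's strengthening of the bolicity of Kasparov and
Skandalis~\cite{KS}, in the form used in~\cite{MY}.

\begin{definition}
A metric $\rho$ on a set $X$ is {\sf strongly bolic} if it satisfies two
conditions.
\begin{itemize}
\item[(B1)] Given $R,\eta>0$, there is $R'>0$ such that
$$\rho(a,b')+\rho(a',b)\le\rho(a,b)+\rho(a',b')+\eta$$
whenever $\rho(a,a')+\rho(b,b')\le R$ and $\rho(a,b)+\rho(a',b')\ge R'$.
\item[(B2)] There are $\de_2\ge0$ and $m:X\times X\to X$ such that all
$a,b,c\in X$ satisfy
$$2\rho(m(a,b),c)\le
\big(2\rho(a,c)^2+2\rho(b,c)^2-\rho(a,b)^2\big)^{1/2}+4\de_2.$$
\end{itemize}
\end{definition}

\begin{proposition}\label{bolic}
$\hd$ is strongly bolic.
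\end{proposition}

\begin{proof}
By~(\ref{close}), the hypotheses of (B1) for $\hd$ imply $d(a,a')+d(b,b')\le R$
and $2d(a,b)\ge R'-R-16\de$. So Proposition~\ref{double} gives (B1) once $R'$ is
large enough.

For (B2) we use the standard argument for hyperbolic spaces (compare
\cite{KS,MY}). Let $m=m(a,b)$ be a vertex of $[a,b]$ within $1/2$ of its
midpoint, and let $c\in G$. By Lemma~\ref{slim}(2), after exchanging the roles
of $a$ and $b$ if necessary,
$$2d(m,c)\le2d(a,c)-d(a,b)+4\de+1.$$
Put $\alpha:=\hd(a,c)$, $\beta:=\hd(b,c)$ and $\gamma:=\hd(a,b)$.
By~(\ref{close}),
$$2\hd(m,c)\le2\alpha-\gamma+29\de.$$
The triangle inequality gives $|\alpha-\gamma|\le\beta$, whence
$$(2\alpha-\gamma)^2=2\alpha^2+2(\alpha-\gamma)^2-\gamma^2
\le2\alpha^2+2\beta^2-\gamma^2.$$
Thus (B2) holds with $\de_2=8\de$.
\end{proof}

This establishes the statement announced in the introduction.

\begin{theorem}\label{metric}
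Let $G$ be a hyperbolic group with word metric $d$, and let $\de\ge1$ be a
slimness constant for its Cayley graph. There is a metric $\hd$ on $G$ such that
\begin{itemize}
\item[(1)] left translations are isometries of $\hd$;
\item[(2)] $d\le\hd\le d+8\de$, so in particular $\hd$ and $d$ are
quasiisometric;
\item[(3)] $\hd$ is weakly geodesic and strongly bolic.
\end{itemize}
\end{theorem}

\begin{proof}
For infinite $G$, combine Propositions~\ref{is-metric}, \ref{geodesic}
and~\ref{bolic}. For finite $G$, take $\hd:=d$; a bounded metric satisfies~(3)
trivially.
\end{proof}

\section{The Baum-Connes conjecture for subgroups of hyperbolic groups.}

In this section we state the two analytic results that we quote, and conclude as
in~\cite{MY}.

A discrete group $H$ has {\sf property RD} if there are a length function $\ell$
on $H$ and constants $A,k\ge0$ such that
$$\|f\|_{C^*_r(H)}\le A\,\big\|(1+\ell)^kf\big\|_{\ell^2(H)}$$
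for every finitely supported $f:H\to\mathbb C$. A metric space is
{\sf uniformly locally finite} if, for each $r$, its balls of radius $r$ have
bounded cardinality. An isometric action of $H$ on such a space is {\sf proper}
if $\{h\in H\mid hK\cap K\ne\emptyset\}$ is finite for every bounded set~$K$.

\begin{theorem}[Lafforgue {\cite[Corollaire~0.0.4]{L1}}]\label{lafforgue}
Let $H$ be a discrete group with property RD. Suppose that $H$ has a proper
isometric action on a metric space which is uniformly locally finite, weakly
geodesic and strongly bolic. Then $H$ satisfies the Baum-Connes conjecture.
\end{theorem}

\begin{theorem}[Jolissaint~\cite{J}, de la Harpe~\cite{H}]\label{rd}
A hyperbolic group has property RD with respect to its word length.
\end{theorem}

\begin{theorem}\label{bc}
Every subgroup $H$ of a hyperbolic group $G$, including $G$ itself, satisfies
the Baum-Connes conjecture.
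\end{theorem}

\begin{proof}
Let $\hd$ be the metric of Theorem~\ref{metric}. It is weakly geodesic and
strongly bolic, and it is uniformly locally finite because $\hd\ge d$. The action
of $H$ on $(G,\hd)$ by left translations is isometric. It is proper, since it is
free and bounded sets are finite.

If $f$ is finitely supported in $H$, left convolution by $f$ preserves the
subspace $\ell^2(H)$ of $\ell^2(G)$, so $\|f\|_{C^*_r(H)}\le\|f\|_{C^*_r(G)}$. By
Theorem~\ref{rd}, $H$ therefore has property RD for the restriction of the word
length of $G$, whether or not $H$ is finitely generated. All the hypotheses of
Theorem~\ref{lafforgue} are now verified.
\end{proof}

For a torsion free group, surjectivity of the assembly map implies the
Kadison-Kaplansky conjecture~\cite{BCH}. So we also recover the last theorem
of~\cite{MY}, which is due independently to Puschnigg~\cite{P}.

\begin{theorem}
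If $H$ is a torsion free subgroup of a hyperbolic group, then $0$ and $1$ are
the only projections in $C^*_r(H)$.
\end{theorem}

\end{document}
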